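# Calabi–Yau structures on microsheaves in arbitrary contact manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuo and Li constructed a strong relative Calabi–Yau structure on microlocalization along a compact subanalytic Legendrian in the cosphere bundle of an oriented manifold. We extend this to subanalytic isotropics in any contact manifold with Maslov data, over any commutative ring spectrum. No polarization or arboreal model is needed. The orientation is replaced by a trivialization of a canonical local system with circle action, which we compute in the main cases. We also classify the natural structures of this kind, and show that in the framed case the Calabi–Yau class comes from algebraic K-theory.

## 1. Introduction

### 1.1. Previous results

Let $M$ be an oriented analytic manifold and $\Lambda\subset S^*M$ a compact subanalytic Legendrian. Kuo and Li [KL] construct a strong smooth relative Calabi–Yau structure, in the sense of Brav–Dyckerhoff [BD], on
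$$m_\Lambda^l:\mu sh_\Lambda(\Lambda)\to Sh_\Lambda(M)_0 .$$

Shende and Takeda [ST] treat orientable locally arboreal spaces. Polarized Weinstein manifolds have arboreal skeleta [AEN], but general ones do not [ALW]. More recently, Christ and Lampetti [CL] treat constructible sheaves over a field on conically smoothly stratified oriented manifolds. Li and Zhang [LZ] describe the circle action on Hochschild homology for arbitrary microsupport conditions in a cotangent bundle.

In Floer theory, Ganatra [Ga] constructs the absolute structure on wrapped Fukaya categories. The comparison of these categories with microsheaves [GPS] requires a stable polarization.

Nadler and Shende [NS] define microsheaves on every contact manifold with Maslov data. To my knowledge, no Calabi–Yau theorem was known in that generality.

### 1.2. Results

Fix an $E_\infty$-ring $R$ and a cooriented real analytic contact manifold $(Y,\xi)$ of dimension $2n+1\ge3$. Fix also a *Maslov datum*, that is, a null-homotopy of
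$$Y\xrightarrow{\xi}BU\to B(U/O)\to B^2\mathrm{Pic}(R).$$

An *isotropic* will mean a closed subanalytic isotropic subset $\Lambda\subset Y$. Write $\mathcal C_\Lambda=\mu sh_\Lambda$. For $Z\subset \Lambda$, let $\mathcal W(Z)=\mathcal W_\Lambda(Z)$ be the opposite of the category of compact objects of $\mathcal C_\Lambda(Z)$. It is covariant in $Z$, through the left adjoints of restriction. Passing to opposite categories does not affect the existence of Calabi–Yau structures.

A *domain* in $\Lambda$ is a pair $L\subset K$ of compact subanalytic subsets such that $K\setminus L$ is open in $\Lambda$ and $L$ is collared. A collar is a subanalytic embedding $L\times[0,1]\to K$ extending $L\times0=L$, such that $L\times[0,1)$ is open in $K$ and $\mathcal C_\Lambda$ is pulled back from $L$ on $L\times[0,1]$. By Hardt triviality, $(\{f\le c\},\{f=c\})$ is a domain for any proper continuous subanalytic $f:\Lambda\to[0,\infty)$ and generic $c$.

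**Theorem A.** *There is a canonical local system $\mathfrak o$ on $Y$ of $R$-modules with circle action, locally equivalent to $R$ with the trivial action, with the following properties. For every isotropic $\Lambda$ and every domain $(K,L)$ in it, $\mathcal W(K)$ and $\mathcal W(L)$ are smooth, and:*

1. *Every equivariant trivialization of $\mathfrak o|_K$ determines a strong relative $n$-Calabi–Yau structure on $\mathcal W(L)\to\mathcal W(K)$. Its boundary is a strong $(n-1)$-Calabi–Yau structure on $\mathcal W(L)$.*
2. *If $L=\emptyset$, the inverse dualizing bimodule of $\mathcal W(K)$ is $\mathfrak o[-n]\otimes-$, whether or not $\mathfrak o$ is trivial.*

Call an equivariant trivialization of $\mathfrak o$ an *orientation*. For a real vector bundle $\nu$, let $\mathrm{or}_\nu=R\otimes S^\nu[-\operatorname{rk}\nu]$, with trivial circle action.

**Theorem B.**

1. *If the Maslov datum comes from a stable polarization $\xi\simeq\rho\otimes\mathbb C$, then $\mathfrak o\simeq\mathrm{or}_\rho^{-1}$.*
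2. *If $R$ is an ordinary ring and the Maslov datum is defined over $\mathbb Z$, then $\mathfrak o$ is the sign local system of square roots of the grading $(\det\xi)^{\otimes2}\simeq\mathbb C$. In particular, an orientation exists if the grading comes from a trivialization of $\det\xi$.*
3. *If $\pi_{\mathrm{odd}}R=0$ and $\pi_2R$ contains a unit, then every $Y$ has a Maslov datum admitting an orientation.*

**Theorem C** (stated precisely in §9).

1. *Orientations classify the systems of local Calabi–Yau classes that are natural in $\Lambda$ and compatible with stabilization.*
2. *The Calabi–Yau classes are invariant under isotropic cobordism.*
3. *If the Maslov datum comes from a stable polarization $\rho$, and the orientation from a stable framing of $\rho$, then the Calabi–Yau class is the Chern character of a class in the relative algebraic K-group $\mathbf K_n(\mathcal W(K),\mathcal W(L))$.*

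The setting of [KL] is the case $Y=J^1M$ with its fibre polarization. The isotropic is the conic set $\widehat\Lambda\subset T^*M\times0$ of [KL], and $K$, $L$ are its intersections with the unit disc and sphere bundles. Then $\mathcal C(K)=Sh_\Lambda(M)_0$ and $\mathcal C(L)=\mu sh_\Lambda(\Lambda)$. Kuo and Li allow any rigid coefficient category $\mathcal V$. We use $\mathrm{Mod}_R$, and our structures can be base changed to $\mathcal V$ from $R=\mathrm{End}(1_{\mathcal V})$.

More generally, let $(X,F)$ be a Weinstein pair with subanalytic relative skeleton, which can be arranged by a deformation [GPS, §7]. Take $Y=X\times\mathbb R$. Theorems A and B give a strong relative Calabi–Yau structure on the sheaf-theoretic Orlov functor over $\mathbb Z$ whenever $c_1(X)=0$. Over even 2-periodic rings they give one with no topological hypothesis.

For example, let $X$ be the complement of a smooth hypersurface of degree 9 in $\mathbb{CP}^8$. Then $c_1(X)=0$, while $c_3(X)=84h^3$ has order 3 in $H^6(X)=\mathbb Z/9$. So Theorem A applies over $\mathbb Z$, although $X$ has no stable polarization.

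I do not compare the classes constructed here with those of [KL], [ST] or [Ga].

### 1.3. Method

We consider all isotropics at once. Enlarging $\Lambda$ factors locally through representations of a finite poset (§3). Consequently, compatible Hochschild classes are the same as traces on the sheaf $\mathcal E$ of Hochschild homologies of constructible microsheaves (§6). The main new observation is that $\mathcal E$ becomes an invertible local system after stabilizing by $T^*\mathbb R^m$ with $m\to\infty$ (§§4–5). This produces a trace that is automatically equivariant and independent of charts. Its nondegeneracy reduces to smooth Legendrian points (§7).

Mapping sheafified Hochschild homology to a dualizing complex is the approach of [ST]. The trace is a relative of Kashiwara's characteristic cycle and of Beilinson's K-theoretic refinement [Be]. The local-to-global step follows the pattern of Ranicki's assembly [Ra].

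## 2. Conventions and quoted results

### 2.1. Hochschild homology

Categories are stable and $R$-linear. Hochschild homology $HH$ is taken over $R$ and has values in $\mathcal D=\mathrm{Fun}(BS^1,\mathrm{Mod}_R)$. It is symmetric monoidal, preserves filtered colimits, and takes Verdier sequences to cofibre sequences [BGT, HSS].

For a sheaf $\mathcal A$ of small categories, let $\mathcal{HH}(\mathcal A)$ be the sheafification of $V\mapsto HH(\mathcal A(V))$. Its stalks are $HH(\mathcal A_x)$. Equivalences of sheaves on manifolds can be checked on stalks. We write $(-)^\vee$ for the $R$-linear dual and $\mathbb D$ for the Verdier dual.

A functor between module categories is *bicontinuous* if it preserves limits and colimits. It is then restriction along a functor of small idempotent-complete categories in the opposite direction.

We identify $\mathcal B$-bimodules with colimit-preserving endofunctors of $\mathcal B$-modules. For $j:\mathcal B'\to\mathcal B$ put $D_{\mathcal B'}=j_!j^*$. For a $\mathcal B$-bimodule $E$,
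$$HH^*(\mathcal B';E)=\mathrm{Hom}(D_{\mathcal B'},E),\qquad HH(\mathcal B';E)=\mathrm{Tr}(D_{\mathcal B'}\circ E).\tag{2.1}$$
If $\mathcal B'$ is smooth, then $D_{\mathcal B'}$ is compact. If $j^*$ is fully faithful, then $D_{\mathcal B'}=\mathrm{id}$.

Suppose both categories are smooth. A class $\theta\in\pi_nHH(\mathcal B,\mathcal B')^{hS^1}$ is a strong relative Calabi–Yau structure with Calabi–Yau boundary if the cap products
$$HH^*(\mathcal B;E)[n]\to\mathrm{cofib}\big(HH(\mathcal B';E)\to HH(\mathcal B;E)\big),\tag{2.2}$$
$$HH^*(\mathcal B';E')[n-1]\to HH(\mathcal B';E')\tag{2.3}$$
with $\theta$ and $\partial\theta$ are equivalences for all bimodules $E$, $E'$. Indeed, by Yoneda, (2.2) says that the right vertical arrow in the defining diagram of [BD] is invertible. Condition (2.3) says that $\partial\theta$ is nondegenerate, which makes the middle arrow invertible. The third arrow is then invertible too.

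### 2.2. Microsheaves

As in [NS] and [KL], we use the results of [KS] with coefficients in $\mathrm{Mod}_R$. Constructible sheaves are subanalytically constructible with perfect stalks. Weakly constructible sheaves may have arbitrary stalks. We use the following standard facts.

**(M1) Locality and thickening** ([Sh], [NS, Theorem 1.1 and §10], [CKNS, §4]). The sheaf of categories $\mu sh$ is natural for open contact embeddings and homotopies of Maslov data. On $S^*M$ with its fibre polarization it is the Kashiwara–Schapira stack.

Let $Y\subset Y'$ be a contact submanifold with symplectic normal bundle $\nu\otimes\mathbb C$ and the induced Maslov datum. Let $q:Y_\nu\to Y$ be the coisotropic thickening along $\nu$. Then microsheaves supported in $Y_\nu$ form the sheaf $q^*\mu sh_Y$, compatibly with iterated thickening. For $S^*M\subset S^*(M\times\mathbb R)$ the equivalence is $F\mapsto F\boxtimes R_{\mathbb R}$. These properties are built into the construction of $\mu sh$.

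**(M2) Constructibility** ([Na, §3], [KL, §3.1]). The sheaf $\mathcal C_\Lambda$ is subanalytically constructible, with compactly generated values. Restriction functors and the inclusions $\mathcal C_\Lambda\subset\mathcal C_{\Lambda'}$ are bicontinuous. So is microlocalization of sheaves that are weakly constructible for a fixed triangulation.

**(M3) Morphisms** ([KS, 6.1.2]). On $S^*M$ the Hom sheaf is $\mu hom$. The quotient of constructible sheaves by those with $p\notin SS^\infty$ embeds fully faithfully in $\mu sh_p$. This holds because the cut-offs computing $\mu hom$ in [KS, 4.4.4] can be taken subanalytic; see also [Wa].

**(M4) Contact transformations and supports** ([KS, §7.2, 6.6.1, 6.5.4]). Germs of analytic contact transformations are quantized by constructible kernels. Along a smooth Legendrian, $\mathcal C_\Lambda$ is locally constant with stalk $\mathrm{Mod}_R$. A microsheaf supported in a subanalytic set of dimension less than $n$ is zero.

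**(M5) Generic position** ([KS, 5.2.3] and Sato's triangle; [Na, §3]). Suppose $\Lambda\subset S^*M$ and $\Lambda\cap S_x^*M=\{p\}$. Then $\mathcal C_{\Lambda,p}$ is the category of germs at $x$ of sheaves with $SS^\infty\subset\Lambda$, modulo constant germs.

**(M6) Duality** ([KS, 8.4.14]). For constructible $F,G$ on an open set $M\subset\mathbb R^{n+1}$, there is a natural isomorphism $\mu hom(F,G)[n]\simeq\mathbb D\mu hom(G,F)$ on $S^*M$.

We have $\mathcal C_{\Lambda,p}=\mathrm{Fun}_R(\mathcal W_{\Lambda,p},\mathrm{Mod}_R)$. Let $\mathcal M_\Lambda\subset\mathcal C_\Lambda$ consist of the objects whose germs take values in $\mathrm{Perf}_R$. Bicontinuous functors preserve this condition. It is unchanged by enlarging $\Lambda$, since the image of $\mathcal W_{\Lambda',p}\to\mathcal W_{\Lambda,p}$ generates. Put
$$\mathcal M=\operatorname*{colim}_\Lambda\mathcal M_\Lambda,\qquad \mathcal E_\Lambda=\mathcal{HH}(\mathcal M_\Lambda),\qquad \mathcal E=\mathcal E^Y=\mathcal{HH}(\mathcal M)=\operatorname*{colim}_\Lambda\mathcal E_\Lambda .$$

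### 2.3. Chains

Triangulations are locally finite and subanalytic, and simplices are open. By (M2) we may use triangulations *adapted* to $\Lambda$. This means that $\Lambda$ is a subcomplex and $\mathcal C_\Lambda(\mathrm{st}\,\sigma)\simeq\mathcal C_{\Lambda,p}$ for $p\in\sigma$. Write $\mathcal W_\sigma=\mathcal W_\Lambda(\mathrm{st}\,\sigma)$.

For a finite locally closed union $Z$ of simplices, $\mathcal C_\Lambda(Z)=\lim_{\sigma\subset Z}\mathcal C_\Lambda(\mathrm{st}\,\sigma)$. Mapping spectra in a limit of categories are limits, so
$$\operatorname*{colim}_{\sigma\subset Z}D_{\mathcal W_\sigma}\simeq D_{\mathcal W(Z)}.\tag{2.4}$$

A *coefficient system* $G$ is a functor on the poset of simplices, with maps from each simplex to its faces. For finite subcomplexes $L\subset K$ put
$$C^{BM}(K\setminus L;G)=\mathrm{cofib}\Big(\operatorname*{colim}_{\sigma\subset L}G_\sigma\to\operatorname*{colim}_{\sigma\subset K}G_\sigma\Big).$$
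These are cellular Borel–Moore chains. They depend only on $G$ over $V=K\setminus L$, restrict to open subsets of $V$, and are invariant under subdivision. The skeletal filtration has graded pieces $\bigoplus_{\sigma\subset V,\ \dim\sigma=i}G_\sigma[i]$. If $\mathcal F$ is weakly constructible for the triangulation, then
$$C^{BM}\big(V;\mathcal F(\mathrm{st}\,\bullet)^\vee\big)=\Gamma_c(V;\mathcal F)^\vee.\tag{2.5}$$

For $p\in\sigma$, the object $C^{BM}(\mathrm{st}\,\sigma;G)$ is unchanged if we subdivide and pass to the new star at $p$. To see this, reduce to $G$ constant on a closed simplex, where it is local homology at $p$.

## 3. Finite poset models

On $J^1\mathbb R^n\subset S^*\mathbb R^{n+1}$ use the contact form $dz-\eta\,du$ and the projection $\pi(u,\eta,z)=(u,z)$. A symmetric matrix $A$ defines a contactomorphism
$$\chi_A(u,\eta,z)=\big(u+A\eta,\ \eta,\ z+\tfrac12\langle A\eta,\eta\rangle\big).$$

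**Lemma 3.1.** *Let $\Lambda\subset J^1\mathbb R^n$ be a compact isotropic. There are matrices $A_0,\dots,A_n$ such that each $p\in\Lambda$ is isolated in its fibre of $\pi\chi_{A_i}|_\Lambda$ for some $i$.*

*Proof.* Call $(p,A)$ bad if $p$ is not isolated in that fibre. Let $\bar\Lambda$ be the image of $\Lambda$ in $(u,\eta)$-space, and $\bar p$ the image of $p$. If $(p,A)$ is bad, the plane $\{u=-A\eta\}$ contains a unit vector of the tangent cone of $\bar\Lambda$ at $\bar p$.

These unit vectors form a set of dimension at most $n-1$. The matrices whose plane contains a given unit vector form an affine subspace of codimension $n$, or the empty set. So for each $p$ the bad matrices have positive codimension.

The set of bad pairs is subanalytic. By counting dimensions, for any nonempty subanalytic $Z\subset\Lambda$ some $A$ is bad only on a subset of $Z$ of smaller dimension. Start with $Z=\Lambda$ and repeat at most $n+1$ times. ∎

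**Lemma 3.2.** *Let $\Lambda\subset Y$ be an isotropic and $Z\subset Y$ compact. There is an isotropic $\Lambda'\supset\Lambda$ such that, for each $p\in Z$, the inclusion of stalks factors through bicontinuous functors*
$$\mathcal C_{\Lambda,p}\to\mathrm{Fun}(P,\mathrm{Mod}_R)\to\mathcal C_{\Lambda',p},$$
*where $P$ is a finite poset depending on $p$ and the first functor is fully faithful.*

*Proof.* By taking finite unions, we may assume that $Z$ lies in the interior of a closed Darboux ball $B$. Apply Lemma 3.1 to $\Lambda\cap B$. In each chart $\chi_{A_i}$, (M1) identifies $\mu sh$ with the standard stack.

In each chart choose a triangulation $\mathcal S$ of $\mathbb R^{n+1}$ for which all sheaves with $SS^\infty\subset\Lambda\cap B$ are weakly constructible [KS, §§8.2–8.4]. Every weakly $\mathcal S$-constructible sheaf has $SS^\infty$ in the isotropic $\Lambda_{\mathcal S}=\bigcup_{s\in\mathcal S}SS^\infty(R_s)$. Let $\Lambda'$ be the union of $\Lambda$ and the sets $\Lambda_{\mathcal S}\cap B$ from these charts.

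If $p\notin\Lambda$, take $P=\emptyset$. Otherwise choose a chart in which $p$ is isolated in its fibre, and put $x=\pi(p)$. Intersecting $\Lambda$ with a small closed ball about $p$ gives an isotropic $\Lambda_p$ with $\Lambda_p\cap S_x^*=\{p\}$.

Germs at $x$ of weakly $\mathcal S$-constructible sheaves form $\mathrm{Fun}(P,\mathrm{Mod}_R)$, where $P$ is the poset of simplices whose closures contain $x$. Consider the full subcategory of germs with $SS^\infty(F)\subset\Lambda_p$ and $F_x=0$. It is closed under limits and colimits. For the first condition this follows from (M2) at each point of $S_x^*$. For the second it holds because $F\mapsto F_x$ is evaluation at the least element of $P$.

Constant germs are coreflective, and their right orthogonal is $\{F_x=0\}$. So (M5) identifies our subcategory with $\mathcal C_{\Lambda,p}$. Its inclusion, followed by microlocalization at $p$, is the required factorization. ∎

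In terms of small categories, we obtain
$$\mathcal W_{\Lambda',p}\to\mathcal P\to\mathcal W_{\Lambda,p},\tag{3.1}$$
where $\mathcal P$ is the smooth category with module category $\mathrm{Fun}(P,\mathrm{Mod}_R)$.

**Corollary 3.3.**

1. *$\mathcal W_{\Lambda,p}$ is smooth. So is $\mathcal W(Z)$, for every finite locally closed union $Z$ of simplices.*
2. *For $p\in S_x^*M$, the category $\mathcal M_p$ is the quotient of constructible germs at $x$ by those with $p\notin SS^\infty$.*

*Proof.* (1) The diagonal bimodule of $\mathcal W_{\Lambda,p}$ is $D_{\mathcal P}$, which is compact. Now use (2.4).

(2) A constructible germ lies in some $\mathrm{Fun}(P,\mathrm{Perf}_R)$, so it microlocalizes into $\mathcal M_p$. Conversely, after a contact transformation, Lemma 3.2 represents a given object of $\mathcal M_p$ by an object of $\mathrm{Fun}(P,\mathrm{Perf}_R)$. Transforming back preserves constructibility, by (M4). Full faithfulness is (M3). ∎

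## 4. Descent along cospheres

Let $\pi:S^*M\to M$ be a cosphere bundle with $\dim M=n+1$. For $O\subset S^*M$, let $\mathcal A_O$ be the sheaf of categories on $M$ of constructible sheaves with $SS^\infty\subset O$. Then $\mathcal{HH}(\mathcal A_\emptyset)=R_M$.

Suppose $O$ is open. Microlocalization kills $\mathcal A_\emptyset$, and it sends $\mathcal A_O$ to microsheaves vanishing on the complement of $O$. This gives a sequence, with a null-homotopy of the composite,
$$R_M\to\mathcal{HH}(\mathcal A_O)\to\pi_!(\mathcal E|_O).\tag{4.1}$$
It is natural in $O$ and under pullback along $M\times\mathbb R\to M$.

**Proposition 4.1.** *The sequence (4.1) is a cofibre sequence.*

Fix $x\in M$ and coordinates with $x=0$. Put $S=S_x^*M$ and $\Sigma(F)=SS^\infty(F)\cap S$. Let $B_\epsilon$ be the closed ball of radius $\epsilon$. We need a functorial version of the refined cut-off lemma [KS, 5.2.3].

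**Lemma 4.2.** *Let $Z_1,Z_2$ be closed subanalytic sets covering $S$. There are fibre sequences of constructible germs*
$$T_1^\epsilon F\to F\to T_2^\epsilon F,$$
*functorial in constructible sheaves $F$ defined near $B_\epsilon$, with the following property. For each $F$ and each neighbourhood $U$ of $\Sigma(F)$, we have $\Sigma(T_i^\epsilon F)\subset Z_i\cap U$ for all small $\epsilon$.*

*Proof.* Let $C\subset(\mathbb R^{n+1})^*$ be the closed cone over $Z_2$. Apply the inverse Fourier–Sato transform to $R_{C^c}\to R\to R_C$. This gives a fibre sequence $J_1\to R_{\{0\}}\to J_2$ of conic constructible sheaves. By [KS, 5.5.3 and 5.5.5],
$$SS^\infty(J_i)\subset\{(v,[\eta]):[\eta]\in Z_i,\ \langle v,\eta\rangle=0\}.$$
Define $T_i^\epsilon F=(F\otimes R_{B_\epsilon})*J_i$, where $*$ is additive convolution.

We claim that, uniformly for $(y,\zeta)\in SS(F)$ with $y,\zeta\ne0$,
$$\frac{\langle y,\zeta\rangle}{|y|\,|\zeta|}\to0\quad\text{as }y\to0.\tag{4.2}$$
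Otherwise curve selection gives an analytic curve $(y(s),\zeta(s))$ in $SS(F)$, with $y(0)=0$ and $|\zeta(s)|=1$, on which the ratio stays away from zero. Write $y(s)=as^k+\cdots$ with $a\neq0$. Isotropy gives $\langle y'(s),\zeta(s)\rangle=0$, hence $\langle a,\zeta(0)\rangle=0$. This is a contradiction.

In particular, $\partial B_\epsilon$ is noncharacteristic for $F$ when $\epsilon$ is small. Let $[\eta]\in\Sigma(T_i^\epsilon F)$. The estimates for products and proper direct images [KS, §5.4] show that $[\eta]\in Z_i$, and that there are $y\in B_\epsilon$, $(y,\zeta)\in SS(F)$ and $c\in\mathbb R$ with
$$\eta=\zeta+cy,\qquad\langle y,\eta\rangle=0.$$
Thus $\eta$ is the orthogonal projection of $\zeta$ to $y^\perp$, and $\zeta\ne0$. By (4.2), $[\eta]$ is uniformly close to $[\zeta]$ for small $\epsilon$. Since $SS(F)$ is closed, $[\zeta]$ is uniformly close to $\Sigma(F)$. ∎

*Proof of Proposition 4.1.* For open $U\subset S$, let $\mathcal G_U$ be the category of constructible germs at $x$ with $\Sigma(F)\subset U$. We first show that
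$$\mathcal G_{U\cup V}/\mathcal G_{U\cap V}\simeq(\mathcal G_U/\mathcal G_{U\cap V})\times(\mathcal G_V/\mathcal G_{U\cap V}).\tag{4.3}$$

Given $F\in\mathcal G_{U\cup V}$, choose the cover so that $Z_1\cap\Sigma(F)\subset U$ and $Z_2\cap\Sigma(F)\subset V$. For small $\epsilon$, Lemma 4.2 gives $T_1^\epsilon F\in\mathcal G_U$ and $T_2^\epsilon F\in\mathcal G_V$. So the two subcategories generate.

Next let $f:F\to G$ be a morphism with $F\in\mathcal G_U$ and $G\in\mathcal G_V$. Choose the cover so that $Z_1\subset U$ and $Z_2\cap\Sigma(F)=\emptyset$. For small $\epsilon$, the cone of $T_1^\epsilon F\to F$ lies in $\mathcal G_\emptyset$. The composite $T_1^\epsilon F\to G$ factors through $T_1^\epsilon G\in\mathcal G_{U\cap V}$. Hence $f$ vanishes in the quotient.

Every morphism from $F$ to $G$ in the quotient is a roof $F\leftarrow F'\to G$ with $F'\in\mathcal G_U$, so it also vanishes. By symmetry the two subcategories are mutually orthogonal. This proves (4.3).

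For closed $Z\subset S$ put $Q(Z)=HH(\mathcal G_S/\mathcal G_{S\setminus Z})$. Then $Q(\emptyset)=0$, and $Q$ satisfies Mayer–Vietoris by (4.3). Since each $\Sigma(F)$ is compact, $Q(Z)$ is the colimit of $Q(Z')$ over closed neighbourhoods $Z'$ of $Z$. So $Q$ is a sheaf on $S$, presented by its values on compact sets [Lu, 7.3.4.9].

Microlocalization gives a map $Q(Z)\to\Gamma(Z;\mathcal E|_Z)$. It is an equivalence for points by Corollary 3.3(2), hence for all $Z$. Therefore
$$\Gamma_c(U;\mathcal E|_S)\simeq\mathrm{fib}\big(Q(S)\to Q(S\setminus U)\big)\simeq HH(\mathcal G_U/\mathcal G_\emptyset).$$
Take $U=O\cap S$. By base change, this says that the stalk of (4.1) at $x$ is a cofibre sequence. ∎

## 5. The orientation sheaf

Choose an analytic contact form $\alpha$ on $Y$. Let $Y^{(m)}=Y\times T^*\mathbb R^m$, with contact form $\alpha+\sum\zeta_i\,ds_i$ and projection $\varpi_m:Y^{(m)}\to Y$. Changing $\alpha$ only rescales the coordinates $\zeta_i$.

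The closed subset $Y^{(m)}\times\mathbb R\subset Y^{(m+1)}$ is a thickening of $Y^{(m)}$. Let $i$ be its inclusion and $q$ its projection. By (M1) we get a map $i_*q^*\mathcal E^{Y^{(m)}}\to\mathcal E^{Y^{(m+1)}}$. Since $q_!q^*=[-1]$, these maps define a sequential colimit
$$\mathcal E^{\mathrm{st}}=\operatorname*{colim}_m\ \varpi_{m!}\,\mathcal E^{Y^{(m)}}[m].$$
Let $t:\mathcal E\to\mathcal E^{\mathrm{st}}$ be the canonical map. The construction takes place in $\mathcal D$-valued sheaves and commutes with restriction to open subsets of $Y$.

**Theorem 5.1.** *For $Y=S^*M$ there is a canonical equivariant equivalence $\mathcal E^{\mathrm{st}}\simeq\pi^!R_M[1]$.*

*Proof.* **Step 1: the map.** Identify $Y^{(m)}$ with the open subset of $S^*(M\times\mathbb R^m)$ where the covector has nonzero $M$-component. For open $O\subset Y$, put $O^{(m)}=\varpi_m^{-1}O$ and $\mathcal H_m=\mathcal{HH}(\mathcal A_{O^{(m)}})$.

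Apply Proposition 4.1 to $O^{(m)}$, push forward to $M$ with compact supports, and shift by $m$. The colimit over $m$ is a cofibre sequence, natural in $O$:
$$R_M\to\mathcal H_O^{\mathrm{st}}\to\pi_!(\mathcal E^{\mathrm{st}}|_O).\tag{5.1}$$
For $O=Y$, the connecting map is adjoint to a map $c:\mathcal E^{\mathrm{st}}\to\pi^!R_M[1]$. For general $O$, naturality identifies the connecting map with
$$\pi_!(\mathcal E^{\mathrm{st}}|_O)\xrightarrow{c}\pi_!(\pi^!R_M|_O)[1]\to R_M[1].\tag{5.2}$$

**Step 2: a vanishing statement.** Suppose $M$ is open in $\mathbb R^{n+1}$ and $O=M\times\Gamma$. Here $\Gamma$ is the set of rays in a nonempty open convex cone not containing $0$. We claim that $\mathcal H_O^{\mathrm{st}}=0$.

Choose a linear function $\ell$ with $[\ell]\in\Gamma$. Let $g:M\times\mathbb R^{m+1}\to M\times\mathbb R^m$ forget the last coordinate $s$. Consider the functors
$$\phi_0(F)=g^*F,\qquad\phi_1(F)=g^*F\otimes R_{\{\ell(x)\ge s\}}.$$
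The tensor product is noncharacteristic, because covectors in $SS(g^*F)$ have no $ds$-component. Hence
$$SS(\phi_1F)\subset SS(g^*F)+\mathbb R_{\ge0}(d\ell-ds).$$
By convexity, both functors send $\mathcal A_{O^{(m)}}$ to $\mathcal A_{O^{(m+1)}}$. They therefore induce maps $\phi_0,\phi_1:g^*\mathcal H_m\to\mathcal H_{m+1}$.

These maps agree on $U_-=\{s<\ell(x)\}$, and $\phi_1$ vanishes on $U_+=\{s>\ell(x)\}$. The fibres of $g$ on $U_\pm$ are open half-lines, so both maps
$$g_!\big((g^*\mathcal H_m)_{U_\pm}\big)\to g_!g^*\mathcal H_m$$
are equivalences. Using $U_-$ gives $g_!\phi_0\simeq g_!\phi_1$. Using $U_+$ gives $g_!\phi_1\simeq0$. The transition maps defining $\mathcal H_O^{\mathrm{st}}$ are pushforwards of $g_!\phi_0$, so they are null. This proves the claim.

**Step 3: conclusion.** The theorem is local on $M$. For $O$ as in Step 2, the composite (5.2) is an equivalence. Its second arrow is an equivalence because $\Gamma$ is contractible.

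Thus the fibre of $c$ has no compactly supported cohomology on any set $V\times\Gamma$, with $V$ open in a fixed chart. These sets, together with the empty set, form a basis closed under finite intersections. By Mayer–Vietoris and filtered unions, the same vanishing holds on every open set. So the fibre is zero. ∎

For general $Y$ define
$$\mathfrak o=\mathcal E^{\mathrm{st}}\otimes\omega_Y^{-1}[n].$$
On a Darboux ball every Maslov datum is homotopic to the standard one. By Theorem 5.1, $\mathfrak o$ is locally equivalent to $R$ with the trivial action. We have obtained a canonical equivariant map
$$t:\mathcal E\to\omega_Y\otimes\mathfrak o[-n].\tag{5.3}$$

**Lemma 5.2.** *Let $i:N\hookrightarrow Y$ be a smooth analytic Legendrian. Then $t$ induces an equivalence $\mathcal E_N|_N\to i^!\mathcal E^{\mathrm{st}}$.*

*Proof.* The statement is local. Choose a chart in which $N$ is the positive conormal of the hyperplane $H=\{x_0=0\}\subset M$. Let $j$ be the inclusion of $M\setminus H$. By (M5), there is a cofibre sequence
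$$R_M\to\mathcal{HH}(\mathcal A_N)\to\pi_*\mathcal E_N,$$
and it maps to (4.1) for $O=S^*M$. Its connecting map is therefore adjoint to $c\circ t|_{\mathcal E_N}$.

At a point of $H$, the stalk of $\mathcal A_N$ is generated by the exceptional pair formed by $R_{\{x_0<0\}}$ and $R_{\{x_0\ge0\}}$. By additivity, restriction to the two sides gives $\mathcal{HH}(\mathcal A_N)\simeq j_*R$. Since $i_H^!j_*=0$, the connecting map induces an equivalence $\pi_*\mathcal E_N|_H\to i_H^!R_M[1]$. Under $\pi:N\simeq H$, this is the assertion. ∎

## 6. The fundamental class

For any small category $\mathcal B$, the evaluation functor $\mathcal B\otimes\mathrm{Fun}_R(\mathcal B,\mathrm{Perf}_R)\to\mathrm{Perf}_R$ gives an equivariant map, natural in $\mathcal B$:
$$\beta_{\mathcal B}:HH(\mathcal B)\to HH\big(\mathrm{Fun}_R(\mathcal B,\mathrm{Perf}_R)\big)^\vee .$$

It is an equivalence for the poset category $\mathcal P$ of (3.1). Indeed, by additivity, $HH(\mathcal P)$ is free on the elements of $P$. Likewise $HH(\mathrm{Fun}(P,\mathrm{Perf}_R))$ is free on the functors with value $R$ at one element and $0$ elsewhere. These bases are dual.

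Let $\Omega\subset Y$ be open, subanalytic and relatively compact. Let $\mathfrak l$ be an invertible $\mathcal D$-valued local system. By (2.5), $\beta$ induces
$$C^{BM}\big(\Omega;HH(\mathcal W_{\Lambda,\bullet})\otimes\mathfrak l\big)\to\mathrm{Hom}\big(\mathcal E_\Lambda|_\Omega,\ \omega_\Omega\otimes\mathfrak l\big).\tag{6.1}$$
Both sides form inverse systems over the directed set of pairs $(\Lambda,T)$. Here $T$ is an adapted triangulation compatible with $\Omega$, and pairs are ordered by inclusion and refinement.

**Proposition 6.1.** *The limit of (6.1) is an equivalence in $\mathcal D$:*
$$\lim_\Lambda C^{BM}\big(\Omega;HH(\mathcal W_{\Lambda,\bullet})\otimes\mathfrak l\big)\simeq\mathrm{Hom}\big(\mathcal E|_\Omega,\ \omega_\Omega\otimes\mathfrak l\big).$$

*Proof.* The limit of the targets is as stated, since $\mathcal E=\operatorname{colim}\mathcal E_\Lambda$. The fibre of (6.1) is
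$$X_\Lambda=C^{BM}\big(\Omega;\mathrm{fib}(\beta_{\mathcal W_{\Lambda,\bullet}})\otimes\mathfrak l\big).$$

Given $\Lambda_0$, apply Lemma 3.2 repeatedly with $Z=\overline\Omega$ to get $\Lambda_0\subset\dots\subset\Lambda_{2n+2}$. Choose a common adapted triangulation. On each simplex, each transition map of coefficient systems factors through $\mathrm{fib}(\beta_{\mathcal P})=0$.

So $X_{\Lambda_{k+1}}\to X_{\Lambda_k}$ is null on every graded piece of the skeletal filtration. Its restriction to the $i$-skeleton therefore factors, up to homotopy, through the $(i-1)$-skeleton. As $\dim Y=2n+1$, the composite $X_{\Lambda_{2n+2}}\to X_{\Lambda_0}$ is null. Hence $(X_\Lambda)$ is zero as a pro-object, and its limit vanishes. ∎

Take $\mathfrak l=\mathfrak o$. The map (5.3) now determines *fundamental classes*
$$\theta_\Lambda\in\pi_n\,C^{BM}\big(V;HH(\mathcal W_{\Lambda,\bullet})\otimes\mathfrak o\big)^{hS^1}$$
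for all isotropics $\Lambda$ and all relatively compact subanalytic open $V\subset\Lambda$. To define them, choose $\Omega\supset V$ and restrict; the coefficients vanish outside $\Lambda$. The classes are coherently compatible with shrinking $V$ and with the functors $\mathcal W_{\Lambda'}\to\mathcal W_\Lambda$.

## 7. Duality and the proof of Theorem A

Let $E$ be a $\mathcal W(V)$-bimodule. A map $\mathrm{id}\to E$ induces maps $HH(\mathcal W_\sigma)\to HH(\mathcal W_\sigma;E)$, naturally in $\sigma\subset V$. Evaluating on $\theta_\Lambda$ defines the cap product
$$HH^*(\mathcal W(V);E)[n]\to C^{BM}\big(V;HH(\mathcal W_\bullet;E)\otimes\mathfrak o\big).\tag{7.1}$$

**Theorem 7.1.** *The map (7.1) is an equivalence for all $\Lambda$, $V$ and $E$.*

*Proof.* In Steps 1–3, $V$ is the star of the simplex containing a point $p$. By §2.3 we may subdivide and pass to the smaller star at $p$. We may also trivialize $\mathfrak o$ there.

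**Step 1: smooth points.** Suppose $\Lambda$ is a smooth Legendrian near $p$. Then $\mathcal W_\bullet$ is constant with value $\mathrm{Perf}_R$, and $\beta$ is an equivalence. By Lemma 5.2, $\theta_\Lambda$ generates the local homology $R[n]$. So (7.1) is multiplication by a unit on $E[n]$.

**Step 2: reduction to constructible objects.** For general $p$, choose $\Lambda'$ and $\mathcal P$ as in (3.1). The inclusions $\mathcal C_\Lambda\subset\mathcal C_{\Lambda'}$ are fully faithful, so $D_{\mathcal W_{\Lambda',\sigma}}\simeq D_{\mathcal W_{\Lambda,\sigma}}$ as $\mathcal W_{\Lambda,p}$-bimodules. Also $\theta_{\Lambda'}$ maps to $\theta_\Lambda$. By (2.1), the cap products for $(\Lambda,E)$ and $(\Lambda',E)$ are identified.

It therefore suffices to treat $\Lambda'$ and bimodules restricted from $\mathcal P$. Both sides of (7.1) are exact and preserve colimits in $E$, since $\mathcal W_{\Lambda',p}$ is smooth. The $\mathcal P$-bimodules are generated by the objects $\mathrm{Hom}_R(F,G)$ with $F,G\in\mathrm{Fun}(P,\mathrm{Perf}_R)$. So we may assume
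$$E=\mathrm{Hom}_R(F,G),\qquad F,G\in\mathcal M_{\Lambda',p}.$$

For $\sigma$ in the star, we then have
$$HH^*(\mathcal W_{\Lambda',\sigma};E)=\mathrm{Hom}(F_\sigma,G_\sigma),\qquad HH(\mathcal W_{\Lambda',\sigma};E)=\mathrm{Hom}(G_\sigma,F_\sigma)^\vee .$$
For the second identity, the left side is perfect by smoothness, and its dual is $\mathrm{Hom}(G_\sigma,F_\sigma)$ by adjunction. By (2.5), the cap products therefore form a map of sheaves near $p$,
$$a_{F,G}:\mathcal Hom(F,G)[n]\to\mathbb D\mathcal Hom(G,F).$$
It is natural in $G$. Hence $a_{F,G}(f)=f_*s_F$, where $s_F=a_{F,F}(\mathrm{id})$.

**Step 3: comparison with Kashiwara–Schapira duality.** By Corollary 3.3(2), $F$ is represented by a constructible sheaf on a small chart $U$ around $p$. Let
$$\kappa_F\in\pi_n\Gamma\big(U;\mathbb D\mathcal Hom(F,F)\big)$$
correspond to the identity under (M6).

For $p'\in U$, the category $\mathcal M_{p'}$ is a localization of constructible germs. So the stalk of (M6) is natural in $G\in\mathcal M_{p'}$. By Yoneda, $f\mapsto f_*\kappa_F$ is an equivalence
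$$\mathcal Hom(F,G)_{p'}[n]\to\big(\mathbb D\mathcal Hom(G,F)\big)_{p'}$$
for all such $p'$ and $G$.

Taking $G=F$, we find an endomorphism $z$ of $F|_U$ with $s_F=z_*\kappa_F$. Thus
$$a_{F,G}(f)=(f\circ z)_*\kappa_F.$$
At a smooth Legendrian point $p'$ of $\Lambda'$, Step 1 shows that $a_{F,G}$ is an equivalence for every $G\in\mathcal M_{\Lambda',p'}$. So $z$ is invertible there.

The cone of $z$ is consequently supported in a subanalytic set of dimension less than $n$. It vanishes by (M4). Hence $z$ is invertible, and $a_{F,G}$ is an equivalence at $p$. This proves the theorem for stars.

**Step 4: local to global.** Let $V$ be arbitrary, and write $D_\sigma=D_{\mathcal W_\sigma}$, a $\mathcal W(V)$-bimodule. The units of adjunction give maps, natural in $\sigma$,
$$HH(\mathcal W_\sigma)\to HH(\mathcal W_\sigma;D_\sigma).$$
For any coefficient system $G$ of $\mathcal W(V)$-bimodules on $V$, evaluation on the image of $\theta_\Lambda$ gives
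$$\Phi_G:\mathrm{Nat}(D_\bullet,G)[n]\to C^{BM}\big(V;HH(\mathcal W_\bullet;G_\bullet)\otimes\mathfrak o\big).$$
Both sides are exact in $G$.

Suppose $G$ equals a bimodule $E$ on $\mathrm{st}\,\sigma$ and zero elsewhere. It is right Kan extended from $\sigma$, so $\mathrm{Nat}(D_\bullet,G)=\mathrm{Hom}(D_\sigma,E)$. Then $\Phi_G$ is (7.1) for that star, and is an equivalence.

The poset of simplices in $V$ is finite, so these systems generate all systems under finite limits and colimits. Thus $\Phi_G$ is always an equivalence. For the constant system $G=E$, (2.4) identifies $\Phi_G$ with (7.1). ∎

*Proof of Theorem A.* Smoothness is Corollary 3.3(1). Put $V=K\setminus L$. The collar gives $\mathcal W(V)\simeq\mathcal W(K)$.

(1) Trivialize $\mathfrak o|_K$. Let $\theta_{K,L}$ be the image of $\theta_\Lambda$ under the equivariant assembly map
$$C^{BM}\big(V;HH(\mathcal W_\bullet)\big)\to HH\big(\mathcal W(K),\mathcal W(L)\big).$$
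By (2.1) and (2.4), the target of (7.1) is
$$\mathrm{cofib}\big(HH(\mathcal W(L);E)\to HH(\mathcal W(K);E)\big),$$
and (7.1) is cap product with $\theta_{K,L}$. This proves (2.2).

Next apply Theorem 7.1 to $V'=L\times(0,1)$, for which $\mathcal W(V')\simeq\mathcal W(L)$. The boundary map at $L\times0$ identifies the target of (7.1) with $HH(\mathcal W(L);E')[1]$. Restriction from $V$ to $V'$ commutes with this boundary map. So (7.1) becomes cap product with $\partial\theta_{K,L}$, which proves (2.3).

(2) By (2.4), $\operatorname{colim}_{\sigma\subset K}D_\sigma\otimes\mathfrak o_\sigma$ is the endofunctor $\mathfrak o\otimes-$. Theorem 7.1 gives, naturally in $E$,
$$\mathrm{Hom}(\mathrm{id},E)[n]\simeq\mathrm{Tr}(\mathfrak o\otimes E)\simeq\mathrm{Hom}(\mathrm{id}^!,\mathfrak o\otimes E).$$
By Yoneda, $\mathrm{id}^!\simeq\mathfrak o[-n]\otimes-$. ∎

## 8. Proof of Theorem B

All auxiliary choices below can be made analytic. This follows from Grauert's embedding and approximation theorems, and from the fact that Moser's proof of the contact neighbourhood theorem preserves analyticity.

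**Lemma 8.1.** *Let $Y\subset Y'$ be an analytic contact submanifold with normal bundle $\nu\otimes\mathbb C$ and the induced Maslov datum. Then $\mathfrak o_Y\simeq\mathfrak o_{Y'}|_Y\otimes\mathrm{or}_\nu$.*

*Proof.* Shrink $Y'$ so that the thickening $i:Y_\nu\to Y'$ is closed, and let $q:Y_\nu\to Y$ be the projection. Thickening commutes with stabilization, by (M1). It therefore gives a map of invertible local systems on $Y_\nu$,
$$q^*\mathcal E^{Y,\mathrm{st}}\to i^!\mathcal E^{Y',\mathrm{st}}.$$

Let $N$ be a germ of a smooth Legendrian at any point of $Y$. Apply exceptional restriction to the Legendrian $q^{-1}N$. By Lemma 5.2, the map becomes the equivalence $q^*\mathcal E_N\simeq\mathcal E_{q^{-1}N}$. Exceptional restriction of a local system to a submanifold is ordinary restriction tensored with an invertible object. So the original map is an equivalence.

Restrict it to $Y$ and put $r=\operatorname{rk}\nu$. We obtain
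$$\omega_Y\otimes\mathfrak o_Y[-n]\simeq\omega_Y\otimes S^\nu\otimes\mathfrak o_{Y'}[-n-r],$$
as required. ∎

*Proof of (1).* For $S^*M$, Theorem 5.1 gives $\mathfrak o\simeq\pi^*\mathrm{or}_{TM}^{-1}$.

In general, embed $Y$ in $\mathbb R^d$ and extend $\alpha$ by zero on the normal bundle. This gives a contact embedding $Y\subset S^*\mathbb R^d$. For large $d$, the stable polarization $\rho$ corresponds to a polarization $\nu$ of the symplectic normal bundle, with $\rho\oplus\nu$ stably trivial. Lemma 8.1 gives $\mathfrak o_Y\simeq\mathrm{or}_\nu\simeq\mathrm{or}_\rho^{-1}$. ∎

*Proof of (2).* Over an ordinary ring, $\mathfrak o$ is classified by an element of
$$H^1(Y\times BS^1;R^\times)=H^1(Y;R^\times).$$
It suffices to compute it near an embedded circle.

Maslov data over $\mathbb Z$ form a torsor under $H^1(-;\mathbb Z)\oplus H^2(-;\mathbb Z/2)$, the first summand changing the grading [NS, §1]. So near a circle they are determined by their gradings. Every grading there comes from a stable polarization $\rho$, because $\det^2:\pi_1(U/O)\to\mathbb Z$ is an isomorphism. Since $\det\xi=\det\rho\otimes\mathbb C$, the square roots of that grading are the orientations of $\rho$. Now apply (1). ∎

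*Proof of (3).* The map $BU\to B^2\mathrm{Pic}(R)$ sends the generator of $\pi_2$ to the class of $R[\pm2]\simeq R$. The target has no homotopy in even degrees at least 4, and $BU$ has only even cells. So the map is null. Fix a null-homotopy. It gives a Maslov datum on every contact manifold.

Write $\xi=f^*\gamma$, where $f:Y\to G$ is a map to a finite-dimensional complex Grassmannian and $\gamma$ is the tautological bundle. Embed $Y$ in $G\times\mathbb R^d$ over $f$. Use $\alpha$ to lift this to a contact embedding in $J^1(G\times\mathbb R^d)$.

Choose a real bundle $\nu_G$ with $TG\oplus\nu_G$ trivial. Pull back $\gamma\oplus(\nu_G\otimes\mathbb C)$ to this jet space, and let $Y'$ be a standard contact tubular neighbourhood of its zero section. Then $Y'\simeq G$, and the contact distribution of $Y'$ is stably $\gamma$. The normal bundle of $Y\subset Y'$ is therefore stably trivial, hence trivial for large $d$. With the resulting trivial polarization of the normal bundle, our Maslov datum on $Y'$ induces the one on $Y$. By Lemma 8.1, $\mathfrak o_Y\simeq\mathfrak o_{Y'}|_Y$.

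Finally, $\mathfrak o_{Y'}$ is classified by a map $G\to BGL_1(R^{hS^1})$. The ring $R^{hS^1}=R^{\mathbb{CP}^\infty}$ has no odd homotopy, so the target has no even homotopy. Since $G$ has only even cells, the map is null. ∎

## 9. Proof of Theorem C

### 9.1. Classification

A *natural system* on $Y$ is an equivariant map
$$R[n]\to\lim_\Omega\lim_\Lambda C^{BM}\big(\Omega;HH(\mathcal W_{\Lambda,\bullet})\big).$$
A natural system on $Y^{(1)}$ restricts to one on $Y$: evaluate on the isotropics $\Lambda\times\mathbb R$ and divide by the fundamental class of $\mathbb R$. A *stable natural system* is a compatible sequence of natural systems on all $Y^{(m)}$.

**Proposition 9.1.** *The space of stable natural systems is the equivariant mapping space $\mathrm{Map}(\mathfrak o,R_Y)$. Such a system gives Calabi–Yau structures on all domains in $Y$ if and only if the corresponding map is an orientation.*

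*Proof.* Apply Proposition 6.1 with $\mathfrak l=R$. By naturality of $\beta$, restriction of systems corresponds to precomposition with the stabilization maps. So the space in question is
$$\lim_m\mathrm{Map}\big(\mathcal E^{Y^{(m)}},\omega_{Y^{(m)}}[-n-m]\big)=\mathrm{Map}\big(\mathcal E^{\mathrm{st}},\omega_Y[-n]\big)=\mathrm{Map}(\mathfrak o,R_Y).$$
The system corresponding to $u$ has classes $u_*\theta_\Lambda$. If $u$ is an equivalence, Theorem A applies. Conversely, on a small Legendrian disc through $p$, the cap product is an equivalence multiplied by $u_p\in\pi_0R$. Nondegeneracy forces $u_p$ to be a unit. ∎

### 9.2. Cobordism invariance

Fix an orientation of $Y$. Let $\widetilde\Lambda\subset Y\times T^*\mathbb R$ be an isotropic that equals $\Lambda_i\times\mathbb R$ near $s=i$, for $i=0,1$. Let $(\widetilde K,\widetilde L)$ be a compact subanalytic pair in $\widetilde\Lambda\cap\{0\le s\le1\}$ with $\widetilde K\setminus\widetilde L$ relatively open. Assume that near $s=i$ it is the product of a domain $(K_i,L_i)$ with an interval.

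**Proposition 9.2.** *The classes $\theta_{K_0,L_0}$ and $\theta_{K_1,L_1}$ have the same image in $\pi_nHH(\mathcal W(\widetilde K),\mathcal W(\widetilde L))^{hS^1}$. In particular, if both end inclusions induce equivalences of pairs of categories, these equivalences identify the Calabi–Yau structures.*

*Proof.* The orientation gives a stable natural system. Take its class on $\widetilde K\setminus(\widetilde L\cup K_0\cup K_1)$. By compatibility with stabilization, the boundary of this class in the chains of $(\widetilde L\cup K_0\cup K_1,\widetilde L)$ is $\pm(\theta_{\Lambda_1}-\theta_{\Lambda_0})$. By the exact sequence of the triple, this difference vanishes in the chains of $(\widetilde K,\widetilde L)$. Now apply assembly. ∎

### 9.3. The lift to K-theory

Let $\mathbf K$ denote nonconnective algebraic K-theory, with values in $\mathbf K(R)$-modules.

**Proposition 9.3.** *Suppose the Maslov datum comes from a stable polarization $\rho$, and the orientation comes from a stable framing of $\rho$ through Theorem B(1). Then, for every domain, $\theta_{K,L}$ lies in the image of the Chern character*
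$$\mathbf K_n\big(\mathcal W(K),\mathcal W(L)\big)\to\pi_nHH\big(\mathcal W(K),\mathcal W(L)\big)^{hS^1}.$$

*Proof.* Sections 4–6, Lemma 8.1 and Theorem B(1) use only three properties of $HH$: it is localizing, it preserves filtered colimits, and it is lax symmetric monoidal with $HH(\mathrm{Perf}_R)$ the unit. The functor $\mathbf K$ has these properties [BGT]. Taking duals and dualizing sheaves over $\mathbf K(R)$, those arguments give a sheaf $\mathcal E^{\mathbf K}$, a local system $\mathfrak o^{\mathbf K}$, a trace $t^{\mathbf K}$, and classes
$$\theta_\Lambda^{\mathbf K}\in\pi_nC^{BM}\big(V;\mathbf K(\mathcal W_\bullet)\otimes\mathfrak o^{\mathbf K}\big).$$
They also identify $\mathfrak o^{\mathbf K}$ with the inverse $\mathbf K(R)$-orientation system of $\rho$.

The Chern character is multiplicative [BGT, HSS]. The ring map $\mathbf K(R)\to R^{hS^1}=\mathrm{End}_{\mathcal D}(R)$ defines a symmetric monoidal colimit-preserving functor $b:\mathrm{Mod}_{\mathbf K(R)}\to\mathcal D$. The Chern character is then a monoidal transformation $b\mathbf K\to HH$.

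By additivity, this transformation is an equivalence on $\mathrm{Fun}(P,\mathrm{Perf}_R)$. By Lemma 3.2, it is therefore an equivalence on the filtered colimit $\mathcal M_p=\operatorname{colim}_\Lambda\mathcal M_{\Lambda,p}$. So $b\mathcal E^{\mathbf K}\simeq\mathcal E$, and likewise on every $Y^{(m)}$. Hence $b\mathfrak o^{\mathbf K}\simeq\mathfrak o$ and $bt^{\mathbf K}=t$, compatibly with the identifications of Theorem B(1).

Multiplicativity also makes the two maps $\beta$ compatible. Proposition 6.1 now shows that $\theta_\Lambda^{\mathbf K}$ maps to $\theta_\Lambda$. A stable framing of $\rho$ trivializes $\mathfrak o^{\mathbf K}$ and $\mathfrak o$ compatibly, and assembly gives the required class. ∎

## References

[AEN] D. Álvarez-Gavela, Y. Eliashberg, D. Nadler, *Positive arborealization of polarized Weinstein manifolds*, arXiv:2011.08962.

[ALW] D. Álvarez-Gavela, T. Large, A. Ward, *On arborealization, Maslov data, and lack thereof*, preprint, 2025.

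[BD] C. Brav, T. Dyckerhoff, *Relative Calabi–Yau structures*, Compos. Math. 155 (2019).

[Be] A. Beilinson, *Topological $\mathcal E$-factors*, Pure Appl. Math. Q. 3 (2007).

[BGT] A. Blumberg, D. Gepner, G. Tabuada, *A universal characterization of higher algebraic K-theory*, Geom. Topol. 17 (2013); *Uniqueness of the multiplicative cyclotomic trace*, Adv. Math. 260 (2014).

[CKNS] L. Côté, C. Kuo, D. Nadler, V. Shende, *Perverse microsheaves*, arXiv:2209.12998.

[CL] M. Christ, E. Lampetti, *Lagrangian structures on the derived moduli of constructible sheaves*, arXiv:2603.04983.

[Ga] S. Ganatra, *Cyclic homology, $S^1$-equivariant Floer cohomology, and Calabi–Yau structures*, Geom. Topol. 27 (2023).

[GPS] S. Ganatra, J. Pardon, V. Shende, *Microlocal Morse theory of wrapped Fukaya categories*, Ann. of Math. 199 (2024).

[HSS] M. Hoyois, S. Scherotzke, N. Sibilla, *Higher traces, noncommutative motives, and the categorified Chern character*, Adv. Math. 309 (2017).

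[KL] C. Kuo, W. Li, *Relative Calabi–Yau structure on microlocalization*, arXiv:2408.04085.

[KS] M. Kashiwara, P. Schapira, *Sheaves on Manifolds*, Springer, 1990.

[Lu] J. Lurie, *Higher Topos Theory*, Princeton University Press, 2009.

[LZ] W. Li, B. Zhang, *Cyclic homology of sheaf categories*, arXiv:2611.21205.

[Na] D. Nadler, *Wrapped microlocal sheaves on pairs of pants*, arXiv:1604.00114.

[NS] D. Nadler, V. Shende, *Sheaf quantization in Weinstein symplectic manifolds*, arXiv:2007.10154.

[Ra] A. Ranicki, *Algebraic L-theory and Topological Manifolds*, Cambridge University Press, 1992.

[Sh] V. Shende, *Microlocal category for Weinstein manifolds via the h-principle*, Publ. RIMS 57 (2021).

[ST] V. Shende, A. Takeda, *Calabi–Yau structures on topological Fukaya categories*, arXiv:1605.02721.

[Wa] I. Waschkies, *The stack of microlocal perverse sheaves*, Bull. Soc. Math. France 132 (2004).
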